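# Congruences and special values of p-adic hypergeometric functions of logarithmic type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nemoto conjectured that the $p$-adic hypergeometric function of logarithmic type with parameters $(\frac iN,\frac jN;\frac{i+j}N)$ vanishes at $t=1$, and proved this when $i+j=N$. We prove the conjecture as a special case of a vanishing theorem for zero-balanced ${}_sF_{s-1}$, valid for every $s\ge2$ and every prime. The proof rests on an extension of the Asakura–Nemoto congruences to a larger set of $p$-adic parameters, in which terminating series are dense. We also prove two non-vanishing results, and a transformation formula conjectured by Nemoto in 2026.

## 1. Introduction

### 1.1 Setting

Let $p$ be a prime, $W=W(\overline{\mathbb F}_p)$, and $\log$ the Iwasawa logarithm. For $x\in\mathbb Z_p$ write $-x=\sum_{r\ge0}[x]_rp^r$ with digits $0\le[x]_r<p$, and put
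$$\langle x\rangle_r=\sum_{l<r}[x]_lp^l,\qquad x^{(r)}=\frac{x+\langle x\rangle_r}{p^r},\qquad x'=x^{(1)}.$$
Thus $x^{(r)}$ is the $r$-th Dwork prime.

Let $\psi$ be the continuous function on $\mathbb Z_p$ with $\psi(n)=\sum_{0<j<n,\,p\nmid j}1/j$ for integers $n\ge1$. It is denoted $\widetilde\psi_p$ in [A, N1]. The difference $\psi(x+1)-\psi(x)$ is $1/x$ if $x$ is a unit, and $0$ otherwise.

Let $s\ge2$, $\mathbf a\in\mathbb Z_p^s$ and $\mathbf b\in(\mathbb Z_p\setminus\mathbb Z_{\le0})^{s-1}$. Set $b_s=1$ and
$$C_k=\prod_{i=1}^s\frac{(a_i)_k}{(b_i)_k},\qquad F(t)=F_{\mathbf a;\mathbf b}(t)=\sum_{k\ge0}C_kt^k.$$
We write $C_k^{(r)}$ and $F^{(r)}$ for the same objects formed with the $r$-th Dwork primes of the parameters. For the Frobenius $t\mapsto\kappa t^p$, with $\kappa\in1+pW$, put
$$G(t)=\sum_{i=1}^s\bigl(\psi(a_i)-\psi(b_i)\bigr)-\frac{\log\kappa}{p}+\int_0^t\bigl(F(u)-F^{(1)}(\kappa u^p)\bigr)\frac{du}{u}.$$
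The *$p$-adic hypergeometric function of logarithmic type* is $\mathscr F=\mathscr F_{\mathbf a;\mathbf b}=G/F$. This is the definition in [A, N1], where the Euler constants cancel.

Write $f_{<m}$ for the truncation of a series $f$ to degrees below $m$. Call the parameters *ordinary* if $F^{(r)}_{<p}(1)$ is a $p$-adic unit for every $r\ge0$. This is the condition under which [A, N1] define
$$\mathscr F(1)=\lim_{n\to\infty}G_{<p^n}(1)/F_{<p^n}(1).$$
Whenever we write $\mathscr F(1)$, we take $\kappa=1$.

### 1.2 Previously known results

**Congruences.** Asakura [A] proved $\mathscr F\equiv G_{<p^n}/F_{<p^n}\pmod{p^n}$ for $\mathbf b=(1,\dots,1)$ and $a_i\notin\mathbb Z_{\le0}$, with a possible loss of one power of $p$ when $p=2$. Nemoto [N1, Theorem 1.1] extended this to rational parameters with $a_i\notin\mathbb Z_{\le0}$ that satisfy Dwork's conditions [Dw]. If $b_1,\dots,b_d$ are the lower parameters different from $1$, these conditions require, for each $r$:

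- $[b_j]_r\ne0$ for $j\le d$;
- $[a_{j+1}]_r<[b_j]_r$ for $j\le d$, after both lists of digits are sorted increasingly.

**Vanishing.** Nemoto [N1, Conjecture 1.2] conjectured that
$$\mathscr F_{\frac iN,\frac jN;\frac{i+j}N}(1)=0\qquad(N\mid p-1,\quad i,j\ge1,\quad i+j\le N).$$
He proved the case $i+j=N$ using $p$-adic regulators [N1, Theorem 1.3].

**Non-vanishing.** For $N\mid p-1$ and $i+j<N$, the value $\mathscr F_{i/N,j/N;1}(1)$ occurs in the syntomic regulator of the Fermat curve. Asakura conjectured that it is non-zero ([A, Conjecture 4.17], as quoted in [N1]). Numerical values for $p\le13$ are in [N1, Table 1].

**Transformation.** Nemoto [N2, Conjecture 1.3] conjectured a formula for $\mathscr F_{a,1-a;1}$ under $t\mapsto1/t$. He proved it modulo $p$, and exactly for $a=1/3$. For $a=1/2$ it is a formula of Wang [Wa].

To my knowledge these are the best previous results on these questions.

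### 1.3 New results

Call $(\mathbf a;\mathbf b)$ **admissible** if, for each $r\ge1$, the $a_i$ can be renumbered (depending on $r$) so that
$$\langle a_s\rangle_r\le\langle a_j\rangle_r\le\langle b_j\rangle_r\qquad(1\le j\le s-1).\tag{1}$$

Dwork's conditions imply admissibility. Indeed, $[x]_{r-1}<[y]_{r-1}$ implies $\langle x\rangle_r<\langle y\rangle_r$, and $\langle1\rangle_r=p^r-1$ is the largest possible value. The converse fails. For example, at $p=2$ Dwork's conditions force every $b_j$ to be $1$, whereas $(\frac17,\frac27;\frac37)$ is admissible. Admissible parameters may also be irrational, and the series may terminate.

**Theorem A.** *Let $(\mathbf a;\mathbf b)$ be admissible. Then $F\in\mathbb Z_p[[t]]$ and $G\in W[[t]]$. If $\kappa\in1+2pW$, which is automatic for odd $p$, then*
$$\mathscr F\equiv G_{<p^n}/F_{<p^n}\pmod{p^nW[[t]]}\qquad(n\ge1).$$
*If $p=2$ and $\kappa\in1+2W$, the congruence holds modulo $2^{n-1}$.*

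The main result is the following.

**Theorem B.** *Let $p$ be any prime and $s\ge2$. Let $(\mathbf a;\mathbf b)$ be admissible, and suppose that*
$$\sum_{i=1}^sa_i^{(r)}=\sum_{j=1}^{s-1}b_j^{(r)}\qquad\text{for all }r\ge0.\tag{2}$$
*Then the parameters are ordinary and $\mathscr F_{\mathbf a;\mathbf b}(1)=0$. In particular:*

1. *Let $N\mid p-1$ and let all parameters lie in $\{\frac1N,\frac2N,\dots,1\}$. If $a_s\le a_j\le b_j$ for $j<s$ and $a_1+\dots+a_s=b_1+\dots+b_{s-1}$, then $\mathscr F_{\mathbf a;\mathbf b}(1)=0$.*
2. *For arbitrary $a,b\in\mathbb Z_p$, we have $\mathscr F_{a,b;a+b}(1)=0$ whenever $(a,b;a+b)$ is admissible and ordinary.*

The case $s=2$ of part 1 is Nemoto's vanishing conjecture. The next theorem goes in the converse direction.

**Theorem C.** *Let $N\mid p-1$, and let $i,j,k$ be positive integers with $i+j<k\le N$. Put $V(i,j,k)=\mathscr F_{i/N,j/N;k/N}(1)$.*

1. *If $2k=N+i+j$, then*
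$$V(i,j,k)=\Bigl(1-\frac{(-1)^{i(p-1)/N}}p\Bigr)\sum_{\zeta^N=-1}(\zeta^{-i}+\zeta^{-j})\log(1-\zeta),$$
*and this number is not zero.*
2. *For fixed $j$ and $k$, the number $V(i,j,k)$ is a $p$-adic unit for all but at most $3(pN)^{1/3}$ values of $i$.*

Taking $N=k=p-1$ covers all $\binom{p-2}2$ pairs in the non-vanishing conjecture of §1.2 at the prime $p$. By part 2, that conjecture holds for all but at most $3p^{5/3}$ of them, hence for a proportion tending to $1$ as $p\to\infty$. We do not prove it for every pair.

Finally, Theorem D in §6 proves the transformation conjecture [N2, Conjecture 1.3].

**Sources of the ideas.** The Lipschitz property in Lemma 3 is a key step in [A, N1]. The use of Cartier operators in Proposition 2 is modelled on Beukers and Vlasenko [BV]. Evaluation at $1$ by $p$-adic approximation of the parameters goes back to the work of Koblitz and Diamond on Dwork's ratio (see [Di]). Lemma 6 adapts the finite-difference proof of Minton's summation [M]. The gap count in §5.2 is of a kind used for harmonic numbers modulo $p$ (see [S]).

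## 2. Proof of Theorem A

Let $\mathcal L$ be the $W$-algebra of functions $\phi:\mathbb Z_{\ge0}\to W$ such that $k\equiv l\pmod{p^r}$ implies $\phi(k)\equiv\phi(l)\pmod{p^r}$, for every $r$. The following properties are immediate.

- $\mathcal L$ is closed under pointwise limits and under inversion of unit-valued functions.
- Each $\phi\in\mathcal L$ extends continuously to $\mathbb Z_p$.
- If $\phi\in\mathcal L$ and $e\ge0$, the function $k\mapsto\phi(e+pk)$ lies in $\phi(e)+p\mathcal L$.

For $f=\sum f_kt^k$, put $\phi*f=\sum\phi(k)f_kt^k$. Define
$$\{x\}_k=\prod_{0\le j<k,\ p\nmid x+j}(x+j),\qquad U(k)=\prod_{i=1}^s\frac{\{a_i\}_k}{\{b_i\}_k}.$$
Modulo $p^r$, the product $\{x\}_{p^r}$ is the product of all units of $\mathbb Z/p^r$, so it does not depend on $x$. Hence $U(k+p^r)\equiv U(k)\pmod{p^r}$. Thus $U$ is a unit-valued element of $\mathcal L$, for any $2s$ parameters in $\mathbb Z_p$.

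Separating the factors divisible by $p$ gives
$$(x)_{e+pk}=\{x\}_{e+pk}\,p^k\,(x')_k\qquad(0\le e\le[x]_0).\tag{3}$$
In particular, $C_{pk}=U(pk)C_k^{(1)}$.

Assume now that $(\mathbf a;\mathbf b)$ is admissible. Its Dwork primes are also admissible, since $\langle x'\rangle_r=\lfloor\langle x\rangle_{r+1}/p\rfloor$. Put
$$\mu_r=\min_i\langle a_i\rangle_r,\qquad w_r(k)=\#\{1\le l\le r:\ (k\bmod p^l)>\mu_l\}.$$

**Lemma 1.**

(a) *$C_k\in p^{w_r(k)}\mathbb Z_p$ for all $k,r\ge0$.*

(b) *If $0\le\rho\le\mu_r$, then $C_{\rho+p^rk}=C_\rho\,Y(k)\,C^{(r)}_k$ for all $k\ge0$, with some $Y\in1+p\mathcal L$.*

*Proof.* (a) Assume $C_k\ne0$, and put $k_l=k\bmod p^l$. The number of factors of $(x)_k$ divisible by $p^l$ is $\lfloor k/p^l\rfloor+\mathbf 1(k_l>\langle x\rangle_l)$. Therefore
$$v_p(C_k)=\sum_{l\ge1}\sum_{i=1}^s\Bigl(\mathbf 1(k_l>\langle a_i\rangle_l)-\mathbf 1(k_l>\langle b_i\rangle_l)\Bigr).$$
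For each $l$, number the $a_i$ as in (1). The terms with $i<s$ are non-negative, and the term with $i=s$ equals $\mathbf 1(k_l>\mu_l)$.

(b) We have $C_{\rho+p^rk}=C_\rho\prod_i(a_i+\rho)_{p^rk}/(b_i+\rho)_{p^rk}$. Apply (3) with $e=0$ a total of $r$ times. The product becomes
$$Y(k)\prod_i\frac{((a_i+\rho)^{(r)})_k}{((b_i+\rho)^{(r)})_k},$$
where $Y(k)$ is a product of functions $U(p^lk)$, $1\le l\le r$, formed with various parameters. Each of these lies in $1+p\mathcal L$. Every parameter $x$ satisfies $\rho\le\langle x\rangle_r$, so $(x+\rho)^{(r)}=x^{(r)}$. ∎

In particular, every $F^{(r)}$ is a unit of $\mathbb Z_p[[t]]$.

**Proposition 2.** *For every $\phi\in\mathcal L$ and $n\ge1$,*
$$F\cdot(\phi*F)_{<p^n}\equiv F_{<p^n}\cdot(\phi*F)\pmod{p^n}.\tag{4}$$
*Moreover,*
$$F_{<p^n}(t)\equiv\prod_{r=0}^{n-1}F^{(r)}_{<p}(t^{p^r})\pmod p.\tag{5}$$

*Proof.* Let $M_r$ be the $W$-span of the series
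$$f=p^{-w_r(\rho)}\sum_{k\ge0}\phi(k)C_{\rho+p^rk}\,t^k\qquad(0\le\rho<p^r,\ \phi\in\mathcal L).$$
Since $w_r(\rho+p^rk)=w_r(\rho)$, Lemma 1(a) gives $M_r\subset W[[t]]$. Lemma 1(b) with $\rho=0$ shows that $M_r$ contains $\chi*F^{(r)}$ for every $\chi\in\mathcal L$.

For $0\le e<p$, let $\Lambda_e(\sum f_kt^k)=\sum f_{e+pk}t^k$. We claim that
$$\Lambda_eM_r\subset WF^{(r+1)}+pM_{r+1}.\tag{6}$$
Take a generator $f$ as above and put $\rho_1=\rho+ep^r$. Then
$$\Lambda_ef=p^{-w_r(\rho)}\sum_k\phi(e+pk)C_{\rho_1+p^{r+1}k}\,t^k.$$
If $\rho_1>\mu_{r+1}$, then $w_{r+1}(\rho_1)=w_r(\rho)+1$, so $\Lambda_ef\in pM_{r+1}$. Otherwise Lemma 1(b) gives
$$\Lambda_ef=p^{-w_r(\rho)}C_{\rho_1}\cdot(\chi*F^{(r+1)}),\qquad\chi(k)=\phi(e+pk)Y(k).$$
The scalar is integral by Lemma 1(a), and $\chi\in\phi(e)+p\mathcal L$. This proves (6).

Put $u_{r,n}=F^{(r)}_{<p^n}/F^{(r)}$. We prove by induction on $n$ that
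$$f_{<p^n}\equiv u_{r,n}f\pmod{p^n}\qquad\text{for all }r\ge0,\ f\in M_r.\tag{7}$$
The case $n=0$ is trivial. Assume (7) for $n-1$. For $g\in WF^{(r+1)}+pM_{r+1}$ we then have
$$g_{<p^{n-1}}\equiv u_{r+1,n-1}\,g\pmod{p^n},$$
because this is an equality for $g=F^{(r+1)}$. Apply it to each $\Lambda_ef$ in the decomposition $f=\sum_et^e(\Lambda_ef)(t^p)$. We obtain
$$f_{<p^n}\equiv u_{r+1,n-1}(t^p)\,f\pmod{p^n}.$$
The choice $f=F^{(r)}$ gives Dwork's congruence $u_{r,n}\equiv u_{r+1,n-1}(t^p)\pmod{p^n}$, and (7) follows.

The case $r=0$ of (7) is (4). Dwork's congruence for $n=1$ reads $F^{(r)}(t)\equiv F^{(r)}_{<p}(t)F^{(r+1)}(t^p)\pmod p$. Iterating it gives (5). ∎

Since $C_{pk}=U(pk)C^{(1)}_k$, we have $G=q*F$, where $q(0)=G(0)$ and
$$q(k)=\frac1k\quad(p\nmid k),\qquad q(k)=\frac{1-\kappa^{k/p}U(k)^{-1}}k\quad(p\mid k,\ k\ne0).\tag{8}$$
These formulas define $q$ for arbitrary parameters in $\mathbb Z_p$. For fixed $k$, the value $q(k)$ is continuous in the parameters.

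**Lemma 3.** *If $\kappa\in1+2pW$, then $q\in\mathcal L$. If $p=2$ and $\kappa\in1+2W$, then $q$ is $W$-valued and $2q\in\mathcal L$.*

*Proof.* Only the restriction of $q$ to multiples of $p$ needs attention. First let $\kappa=1$. By continuity we may assume that all parameters are positive integers. For a positive integer $x$ and $p\mid k$,
$$\frac{\{x\}_k}{\{1\}_k}=\prod_{0<j<x,\ p\nmid j}\Bigl(1+\frac kj\Bigr).$$
Hence $U(k)^{-1}=1-kR(k)$ on multiples of $p$, where $R\in\mathbb Z_p[[X]]$ and $R(0)=\sum_i(\psi(a_i)-\psi(b_i))$. So $q=R$ on multiples of $p$, including $0$, and $q\in\mathcal L$.

For general $\kappa$, the value $q(pj)$ changes by $-U(pj)^{-1}\varepsilon(j)$, where
$$\varepsilon(j)=\sum_{i\ge1}\frac{(\kappa-1)^i}{p\cdot i!}(j-1)(j-2)\cdots(j-i+1).$$
Indeed, this sum is $(\kappa^j-1)/(pj)$ for $j\ge1$ and $p^{-1}\log\kappa$ for $j=0$.

Since $v_p(i!)\le(i-1)/(p-1)$, the coefficients $(\kappa-1)^i/(p\cdot i!)$ lie in $W$. If $\kappa\in1+2pW$, those with $i\ge2$ lie in $pW$. In that case $j\equiv l\pmod{p^r}$ implies $\varepsilon(j)\equiv\varepsilon(l)\pmod{p^{r+1}}$, as required. In the remaining case the same implication holds for $2\varepsilon$. ∎

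Theorem A follows from (4) with $\phi=q$ or $\phi=2q$. ∎

## 3. Reduction to terminating series

In §§3–5 we take $\kappa=1$. Let $\mathcal O$ be the set of admissible ordinary parameters, with the $p$-adic topology.

**Lemma 4.** *On $\mathcal O$ the limit $\mathscr F(1)$ exists, is continuous in the parameters, and satisfies*
$$\mathscr F(1)\equiv G_{<p^n}(1)/F_{<p^n}(1)\pmod{p^n}.\tag{9}$$

*Proof.* By (5), each $F_{<p^n}(1)$ is a unit. For $l\ge n$, Theorem A gives the polynomial congruence $G_{<p^l}F_{<p^n}\equiv G_{<p^n}F_{<p^l}\pmod{p^n}$. Setting $t=1$ proves that the limit exists and satisfies (9). The right side of (9) is continuous on $\mathcal O$, so $\mathscr F(1)$ is a uniform limit of continuous functions. ∎

For admissible parameters, Lemma 1(a) gives
$$F_{<p}(t)\equiv\sum_{k=0}^{\mu_1}\ \prod_{i=1}^s\frac{(-[a_i]_0)_k}{(-[b_i]_0)_k}\,t^k\pmod p,\tag{10}$$
and the denominators here are units. Thus $F^{(r)}_{<p}\bmod p$ depends only on the $r$-th digits of the parameters.

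**Approximants.** Let $(\mathbf a;\mathbf b)$ be admissible and $n\ge1$. Number the $a_i$ as in (1) with $r=n$. Define the *$n$-th approximant* by
$$\tilde a_s=-\langle a_s\rangle_n,\qquad\tilde a_j=p^n-\langle a_j\rangle_n,\qquad\tilde b_j=p^n-\langle b_j\rangle_n\qquad(j<s).$$
These are integers with
$$\tilde a_s\le0,\qquad\tilde a_j\ge\tilde b_j\ge1\quad(j<s).\tag{11}$$
Since $x'=\lceil x/p\rceil$ for integers $x$, their Dwork primes also satisfy (11).

The digits of index $r<n$ are unchanged. The digits of index $r\ge n$ are $0$ for $\tilde a_s$ and $p-1$ for all the other parameters. Hence the approximant is admissible.

If $(\mathbf a;\mathbf b)$ is ordinary, so is the approximant: use (10) for $r<n$, and $\tilde a_s^{(r)}=0$ for $r\ge n$. Since $\mathscr F$ is symmetric in the $a_i$, Lemma 4 then gives
$$\mathscr F_{\mathbf a;\mathbf b}(1)=\lim_{n\to\infty}\mathscr F_{\tilde{\mathbf a};\tilde{\mathbf b}}(1).\tag{12}$$

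**The value of a terminating series.** Let $H_m=\sum_{j=1}^m1/j$. For an integer $x$, put $h(x)=H_{x-1}$ if $x\ge1$, and $h(x)=H_{-x}$ if $x\le0$. The difference equation for $\psi$ gives $\psi(x)=h(x)-p^{-1}h(x')$.

For integer parameters with some $a_i\le0$, define the rational number
$$T(\mathbf a;\mathbf b)=\sum_{i=1}^s\bigl(h(a_i)-h(b_i)\bigr)+\sum_{k\ge1}\frac{C_k}k.$$
In this case $F$, $F^{(1)}$ and $G$ are polynomials. If the parameters lie in $\mathcal O$, the definition of $G$ gives
$$\mathscr F(1)=\frac{G(1)}{F(1)}=\frac{T(\mathbf a;\mathbf b)-p^{-1}T(\mathbf a';\mathbf b')}{F(1)}.\tag{13}$$

For $s=2$ we will use the Chu–Vandermonde identity
$$\sum_{l=0}^m\frac{(-m)_l(b)_l}{l!\,(c)_l}=\frac{(c-b)_m}{(c)_m},\qquad\text{valid when }(c)_m\ne0.\tag{14}$$

**Lemma 5.** *Let $c\notin\mathbb Z_{\le0}$. Then $(a,b;c)\in\mathcal O$ if and only if $[a]_r+[b]_r\le[c]_r$ for all $r$.*

*Proof.* The inequalities imply admissibility, so we may assume that $(a,b;c)$ is admissible. Its $r$-th digits $\alpha,\beta,\gamma$ then satisfy $\alpha,\beta\le\gamma$. By (10) and (14),
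$$F^{(r)}_{<p}(1)\equiv(\beta-\gamma)_\alpha/(-\gamma)_\alpha\pmod p.$$
This is a unit exactly when $\alpha\le\gamma-\beta$. ∎

## 4. Proof of Theorem B

**Lemma 6.** *Let $b_j\ge1$ and $n_j\ge0$ be integers for $1\le j<s$, and put $m=\sum_jn_j$. Let $a_j=b_j+n_j$ for $j<s$, and $a_s=-m$. Then*
$$F(1)=\frac{(-1)^mm!}{\prod_{j<s}(b_j)_{n_j}},\qquad T(\mathbf a;\mathbf b)=0.$$

*Proof.* We have $C_k=(-1)^k\binom mkP(k)$, where
$$P(x)=\prod_{j<s}\frac{(b_j+x)_{n_j}}{(b_j)_{n_j}}$$
has degree $m$ and $P(0)=1$. The linear functional $Q\mapsto\sum_{k=0}^m(-1)^k\binom mkQ(k)$ kills polynomials of degree less than $m$ and sends $x^m$ to $(-1)^mm!$. Applying it to $P$ gives the formula for $F(1)$.

Now apply it to $Q(x)=(P(x)-1)/x$, which has degree less than $m$. Together with the classical identity $\sum_{k=1}^m(-1)^k\binom mk/k=-H_m$, this gives
$$\sum_{k\ge1}\frac{C_k}k=-Q(0)-H_m.$$
Finally, $Q(0)=\frac{dP}{dx}(0)=\sum_{j<s}(h(a_j)-h(b_j))$ and $H_m=h(a_s)-h(b_s)$. Hence $T=0$. ∎

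*Proof of Theorem B.* We have $[x]_r=px^{(r+1)}-x^{(r)}$ and $x^{(r)}=-\sum_l[x]_{r+l}p^l$. So (2) is equivalent to
$$\sum_{i=1}^s[a_i]_r=\sum_{j=1}^{s-1}[b_j]_r\qquad\text{for all }r.\tag{15}$$
Every approximant inherits (15), since both sides equal $(s-1)(p-1)$ for $r\ge n$. By (11), each approximant and its Dwork prime therefore satisfy the hypotheses of Lemma 6.

We first check that the parameters are ordinary. For the first approximant we have $m<p$ and $\tilde b_j+n_j=\tilde a_j\le p$. So its series has degree less than $p$, and its value at $1$ is a unit by Lemma 6. By (10), $F_{<p}(1)$ is a unit. The same argument applies to every $(\mathbf a^{(r)};\mathbf b^{(r)})$.

For every approximant, both terms in the numerator of (13) vanish by Lemma 6. By (12), $\mathscr F_{\mathbf a;\mathbf b}(1)=0$.

In part 1, each parameter $x$ satisfies $[x]_r=(p-1)x$, $\langle x\rangle_r=(p^r-1)x$ and $x^{(r)}=x$. So (1) and (2) hold.

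In part 2, Lemma 5 shows that there are no carries in the addition of $-a$ and $-b$. Hence $[a+b]_r=[a]_r+[b]_r$, which is (15). ∎

## 5. Proof of Theorem C

The hypotheses force $N\ge3$, so $p$ is odd. By Lemma 5 the parameters lie in $\mathcal O$. Put $e=(p-1)/N$.

### 5.1 The closed formula and its non-vanishing

Put $\eta_p(x)=\frac12\bigl(\psi(\frac{x+1}2)-\psi(\frac x2)\bigr)$. Then $\eta_p(x)+\eta_p(x+1)$ is $1/x$ if $x$ is a unit, and $0$ otherwise.

**Proposition 7.** *Let $p$ be odd, $(a,b;c)\in\mathcal O$ and $2c=a+b+1$. Then*
$$\mathscr F_{a,b;c}(1)=-\eta_p(a)-\eta_p(b).$$

*Proof.* By Lemma 5, the number $c-a-b$ has digits $[c]_r-[a]_r-[b]_r$. It equals $1-c$, which has digits $p-1-[c]_r$. Hence
$$2[c]_r=[a]_r+[b]_r+p-1\qquad\text{for all }r.$$
The approximants and their Dwork primes inherit this relation, so they too satisfy $2c=a+b+1$. By (12) and the continuity of $\eta_p$, we may assume that $a=-m$ and $b=2c-1+m$, with integers $m\ge0$ and $c\ge1$.

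For all such integers $m$ and $c$, identity (14) gives $F(1)=(-1)^m$. Put $A_n=\sum_{l=1}^n(-1)^{l-1}/l$. We claim that, for all such $m$ and $c$,
$$T(-m,b;c)=A_{b-1}-A_m.\tag{16}$$
For $m=0$ this is the identity $H_{2c-2}-H_{c-1}=A_{2c-2}$. For the induction step, use
$$(-m-1)_l(b+1)_l-(-m)_l(b)_l=l\Bigl(\frac1b+\frac1{m+1}\Bigr)(-m-1)_l(b)_l.$$
With (14), this gives
$$\begin{aligned}T(-m-1,b+1;c)-T(-m,b;c)&=\Bigl(\frac1b+\frac1{m+1}\Bigr)F_{-m-1,b;c}(1)\\&=\frac{2(c+m)}{b(m+1)}\cdot\frac{(-1)^{m+1}(c-1)}{c+m}\\&=(-1)^m\Bigl(\frac1b-\frac1{m+1}\Bigr).\end{aligned}$$
Since $b-1\equiv m\pmod2$, this proves (16).

Let $A_n^*=A_n-p^{-1}A_{\lfloor n/p\rfloor}$. As $p$ is odd, this is the sum $A_n$ with the terms $p\mid l$ omitted. By (13) and (16),
$$\mathscr F(1)=(-1)^m(A^*_{b-1}-A^*_m).$$
On the other hand, telescoping gives
$$A^*_m-A^*_{b-1}=\sum_{x=-m}^{b-1}(-1)^x\bigl(\eta_p(x)+\eta_p(x+1)\bigr)=(-1)^m\bigl(\eta_p(-m)+\eta_p(b)\bigr).$$
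The proposition follows. ∎

We now use two published results.

- **The $p$-adic Gauss digamma formula** [A, Lemma 2.1 and Theorem 2.7]. If $p\nmid M$ and $0\le n<M$, then
$$\psi(n/M)=\sum_{\zeta^M=1,\ \zeta\ne1}(1-\zeta^{-n})\bigl(p^{-1}\log(1-\zeta^p)-\log(1-\zeta)\bigr).$$
- **Brumer's theorem** [B]. The $p$-adic logarithms of multiplicatively independent algebraic $p$-adic units are linearly independent over $\overline{\mathbb Q}$.

Proposition 7 and the digamma formula with $M=2N$ give
$$V(i,j,k)=\sum_{\zeta^N=-1}(\zeta^{-i}+\zeta^{-j})\bigl(\log(1-\zeta)-p^{-1}\log(1-\zeta^p)\bigr).$$
Here $\zeta^p=(-1)^e\zeta$. If $e$ is even, this is the formula in Theorem C(1). If $e$ is odd, then $N$ is even and $i\equiv j\pmod2$. Substituting $\zeta\mapsto-\zeta$ in the second term again gives that formula.

To prove non-vanishing, let $\Gamma\subset\overline{\mathbb Q}^\times$ be the group generated by the numbers $1-\zeta$ with $\zeta^N=-1$. These are $p$-adic units. By Brumer's theorem, applied to a basis of $\Gamma$ modulo torsion, it suffices to show that
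$$\xi=\sum_{\zeta^N=-1}(\zeta^{-i}+\zeta^{-j})\otimes(1-\zeta)\in\overline{\mathbb Q}\otimes_{\mathbb Z}\Gamma$$
is non-zero.

Embed $\overline{\mathbb Q}$ in $\mathbb C$. For real $x>0$ put
$$\eta(x)=\sum_{l\ge0}\frac{(-1)^l}{x+l}=\int_0^1\frac{u^{x-1}}{1+u}\,du,$$
a strictly decreasing function. From $\ln|1-\zeta|=-\sum_{n\ge1}(\zeta^n+\zeta^{-n})/(2n)$ we obtain, for $0<i<N$,
$$\sum_{\zeta^N=-1}\zeta^{-i}\ln|1-\zeta|=\tfrac12\bigl(\eta(1-\tfrac iN)-\eta(\tfrac iN)\bigr).$$
So the linear map $x\otimes y\mapsto x\ln|y|$ sends $\xi$ to
$$\tfrac12\bigl(\eta(1-\tfrac iN)-\eta(\tfrac jN)\bigr)+\tfrac12\bigl(\eta(1-\tfrac jN)-\eta(\tfrac iN)\bigr).$$
This is negative because $i+j<N$. Thus $\xi\ne0$, and Theorem C(1) is proved. ∎

**Example.** For $p=5$ the formula gives
$$\mathscr F_{\frac14,\frac14;\frac34}(1)=-\tfrac{12}5\sqrt2\,\log(1+\sqrt2).$$
Using $(1+\sqrt2)^3=7+5\sqrt2$, this is congruent to $-\frac87\bigl(1+\frac{50}{147}+\frac{500}{2401}\bigr)\equiv131\pmod{5^4}$. It agrees with the entry $131$ in [N1, Table 1].

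### 5.2 Counting the non-units

Fix $j$ and $k$. Put $\beta=ej$, $\gamma=ek$ and $\delta=\gamma-\beta$. For $0\le\alpha\le\delta$, define the $p$-integral rational numbers
$$f(\alpha)=\frac{(-\delta)_\alpha}{(-\gamma)_\alpha},\qquad g(\alpha)=H_\alpha+H_\beta-H_\gamma+\sum_{l=1}^\alpha\frac{(-\alpha)_l(-\beta)_l}{l\cdot l!\,(-\gamma)_l}.$$
Each $f(\alpha)$ is a unit.

As $p$ is odd, $\psi(x+p)\equiv\psi(x)\pmod p$, and hence $\psi(x)\equiv H_{[x]_0}\pmod p$. By (9), (10) and (14),
$$\mathscr F_{i/N,j/N;k/N}(1)\equiv g(ei)/f(ei)\pmod p\qquad(1\le i\le k-j).$$

The identity $(-\alpha)_l-(1-\alpha)_l=\frac l\alpha(-\alpha)_l$ and (14) give $g(\alpha)-g(\alpha-1)=f(\alpha)/\alpha$. Consequently, for $n\ge1$ and $\alpha+n\le\delta$,
$$\frac{g(\alpha+n)-g(\alpha)}{f(\alpha)}=R_n(\alpha),\qquad R_n(x)=\sum_{l=1}^n\frac{(x-\delta)_l}{(x-\gamma)_l\,(x+l)}.$$
The polynomial $(x-\gamma)_n(x+1)_nR_n(x)$ is a sum of $n$ monic integer polynomials of degree $2n-1$. Since $0<n<p$, it has at most $2n-1$ roots modulo $p$.

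Let $i_1<\dots<i_Z$ be the values of $i<k-j$ for which $V(i,j,k)$ is not a unit, and put $i_{Z+1}=k-j$. Then $g(ei_\nu)\equiv0\pmod p$ for all $\nu$; for $\nu=Z+1$ this follows from Theorem B.

If $i_{\nu+1}-i_\nu=d$, then $ei_\nu$ is a root modulo $p$ of the polynomial above with $n=ed$. The numbers $ei_\nu$ are distinct modulo $p$, so fewer than $2ed$ of the $Z$ gaps equal $d$. Also, the gaps add up to less than $N$. With $X=(N/e)^{1/3}$, we obtain
$$Z\le\sum_{1\le d\le X}2ed+\frac NX\le3eX^2=3(eN^2)^{1/3}<3(pN)^{1/3}.$$
This proves Theorem C(2). ∎

## 6. The transformation formula

Let $p$ be odd and $\kappa\in1+pW$. Let $a\in\mathbb Z_p$ satisfy $0<[a]_r\le(p-1)/2$ for all $r$, and put $l=[a]_0$. Let $\Gamma_p$ be Morita's gamma function, and put $B=\Gamma_p(a)^2/\Gamma_p(2a)$.

In this section $F,G,U,q$ belong to the parameters $(a,1-a;1)$ and the constant $\kappa$. The symbols $\widehat F,\widehat C_k,\widehat U$ belong to $(a,a;2a)$. Following [N2], with Frobenius $t\mapsto\kappa^{-1}t^p$, put
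$$\widehat G(t)=\sum_{k\ge0}\frac{\widehat C_k-(-1)^lB^{-1}\kappa^{-(k+a)/p}\,\widehat C^{(1)}_{(k-l)/p}}{k+a}\,t^k,\qquad\widehat{\mathscr F}=\widehat G/\widehat F.$$
The second term of the numerator is omitted unless $k\equiv l\pmod p$.

Let $\mathcal R_n$ be the localization of $(W/p^n)[t]$ at the polynomials that are non-zero modulo $p$. The substitution $t\mapsto1/t$ is an automorphism of $\mathcal R_n$.

**Theorem D.** *For every $n\ge1$,*
$$\frac{G_{<p^n}(t)}{F_{<p^n}(t)}=-\frac{\widehat G_{<p^n}(1/t)}{\widehat F_{<p^n}(1/t)}\qquad\text{in }\mathcal R_n.$$

The analytic continuations of $\mathscr F$ and $\widehat{\mathscr F}$ are the limits of these truncated ratios. So the theorem gives $\mathscr F_{a,1-a;1}(t)=-\widehat{\mathscr F}(1/t)$, which for rational $a$ is [N2, Conjecture 1.3].

*Proof.* Extend $q$ and $U$ continuously to $\mathbb Z_p$, and put $\hat q(k)=-q(-a-k)$. Then $\hat q\in\mathcal L$ by Lemma 3.

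*Step 1: $\widehat G=\hat q*\widehat F$.* For $k\not\equiv l\pmod p$, the coefficients of $t^k$ agree by (8).

Let $k\equiv l\pmod p$, and put $y=-a-k\in p\mathbb Z_p\setminus\{0\}$. By (3), $\widehat C_k=\widehat U(k)\widehat C^{(1)}_{(k-l)/p}$. We use the standard identities
$$\{x\}_k=(-1)^k\frac{\Gamma_p(x+k)}{\Gamma_p(x)},\qquad\Gamma_p(1)=-1,\qquad\Gamma_p(x)\Gamma_p(1-x)=-(-1)^{[x]_0}.$$
They give
$$B\,\widehat U(k)=-\frac{\Gamma_p(-y)^2}{\Gamma_p(a-y)\Gamma_p(1-a-y)}=-\frac{\Gamma_p(a+y)\Gamma_p(1-a+y)}{\Gamma_p(1+y)^2}=(-1)^lU(y).$$
So the coefficient of $t^k$ in $\widehat G$ is $-\widehat C_k\,(1-\kappa^{y/p}U(y)^{-1})/y$. By (8) and continuity, this equals $-q(y)\widehat C_k$.

*Step 2: approximation by polynomials.* Fix $n$. Let $L\ge n$, $m=\langle a\rangle_L$ and $P=F_{-m,1+m;1}$. The leading coefficient of $P$ is $\lambda=(-1)^m\binom{2m}m$. It is a unit, because the addition $m+m$ has no carries in base $p$. Reversing the coefficients gives
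$$\widehat P(t):=\lambda^{-1}t^mP(1/t)=\sum_{k=0}^m\frac{(-m)_k^2}{k!\,(-2m)_k}t^k.$$

The parameters of $P$ are admissible. The polynomial $\widehat P$ is the limit of $F_{-m,-m;\,p^\nu-2m}$ as $\nu\to\infty$, and these parameters are admissible for $\nu\ge L$. Hence (4) holds for both $P$ and $\widehat P$.

As $L\to\infty$, the integer $m$ tends to infinity and $-m$ tends to $a$ in $\mathbb Z_p$. So for large $L$ we have $P_{<p^n}\equiv F_{<p^n}$ and $\widehat P_{<p^n}\equiv\widehat F_{<p^n}$ modulo $p^n$. By (4) and Step 1,
$$\frac{G_{<p^n}}{F_{<p^n}}=\frac{q*P}P,\qquad\frac{\widehat G_{<p^n}}{\widehat F_{<p^n}}=\frac{\hat q*\widehat P}{\widehat P}\qquad\text{in }\mathcal R_n.$$

Finally, $\hat q(k)\equiv-q(m-k)\pmod{p^n}$. Therefore
$$(\hat q*\widehat P)(1/t)\equiv-\lambda^{-1}t^{-m}(q*P)(t)\pmod{p^n},\qquad\widehat P(1/t)=\lambda^{-1}t^{-m}P(t).$$
Dividing proves the theorem. ∎
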